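\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\CC}{\mathcal C}
\newcommand{\FF}{\mathcal F}
\newcommand{\EE}{\mathcal E}

\begin{document}

\title{\textbf{Uniqueness and multiplicity of supercritical fronts for
degenerate reaction-diffusion equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study entire solutions of monostable reaction-diffusion equations in
$\R^N$ that invade a degenerate equilibrium faster than the critical front.
For the Fisher--KPP equation such solutions form an infinite-dimensional
family. We show that if $f(u)\sim u^p$ with $p$ below the Sobolev exponent,
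or if $f(u)\sim u|\log u|^{-\alpha}$ with $\alpha>1$, then each of them is
a planar traveling front or is independent of $x$. No monotonicity, symmetry
or behavior behind the front is assumed. The value $\alpha=1$ is the
threshold: for $\alpha<1$, any finite number of supercritical fronts can be
superposed. On the line we determine all entire solutions, critical ones
included, and find that they depend on four parameters. The proofs rest on a
convexity property of the solution far ahead of the front.
\end{abstract}

\section{Introduction}

The simplest model for the invasion of an unstable state by a stable one is
the equation
\begin{equation}\label{pde}
u_t=\Delta u+f(u),\qquad x\in\R^N,
\end{equation}
where $0\le u\le1$, $f(0)=f(1)=0$ and $f>0$ in $(0,1)$. It has planar
traveling fronts of every speed $c\ge c^*$, for some $c^*>0$ \cite{AW}.
Those with $c>c^*$ are called supercritical. They are driven by their slowly
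decaying tails, and it is natural to ask whether they account for all fast
invasions.

In cylinders with bounded cross-section, Berestycki and Nirenberg \cite{BN}
proved uniqueness of fronts with prescribed limits at both ends. Gordon,
Muratov and Novaga \cite{GMN} dropped the condition behind the front. They
showed that uniqueness survives for large speeds and may fail for moderate
ones. Their analysis requires zero to be linearly unstable. They point out in
\cite[Remark 5.3]{GMN} that in the marginal case one should expect fronts
with non-exponential tails.

The strongest form of the question also drops the traveling wave ansatz and
asks for all \emph{entire} solutions, that is, solutions defined for all
$t\in\R$. These include all large-time limits of solutions of the Cauchy
problem. For concave $f$, Hamel and Nadirashvili \cite{HN} discovered that
planar fronts can be superposed with arbitrary weights, and that all
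supercritical entire solutions arise in this way. Hamel and Rossi \cite{HR}
deduced that a front on the line can accelerate from any admissible speed to
any larger one. The conjecture of \cite{HN} on the set of all entire
solutions was recently proved by Guo, Wang and Zhou \cite{GWZ}. When
$f'(0)>0$, then, the answer is multiplicity.

This paper treats the marginal case $f'(0)=0$. It includes the Zeldovich
nonlinearity $u^2(1-u)$ of combustion and autocatalysis, and models with a
weak Allee effect \cite{Al,BCZ}. Nonplanar waves have been built in this
setting from the critical front \cite{WB}, but we know of no classification
of entire solutions. We find that the superposition principle breaks down
completely: \emph{the only supercritical entire solutions are the planar
fronts and the spatially constant solutions}. This holds in every dimension
and for every speed above $c^*$. The change from multiplicity to uniqueness
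does not occur when $f'(0)$ vanishes, but at the order of degeneracy
$f(u)\sim u/|\log u|$. On the line we go further and list all entire
solutions.

As in \cite{GMN}, uniqueness is proved by an analysis far ahead of the front,
followed by a global argument. There is now no linear equation that governs
the tail. Our main observation is that $u$, or $\log u$, is \emph{convex} in
$x$ far ahead of the front, up to an exponentially small error. For power
nonlinearities we obtain this from the Liouville theorems of Quittner
\cite{Q} and of Merle and Zaag \cite{MZ}, using an auxiliary function in the
spirit of \cite{FrM}. For logarithmic ones we adapt the method of Li, Yau and
Hamilton \cite{LY,Ha}. Convexity bounds the gradient of the time that the
reaction alone needs to bring $u$ to the level $1/2$. Diffusion then forces
this gradient to approach a single vector, which selects one planar front.

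Section \ref{s:mr} contains the hypotheses and the results, and Section
\ref{s:tools} the comparison lemmas. The solution far ahead of the front is
studied in Section \ref{s:far}. Uniqueness is proved in Section \ref{s:uniq},
multiplicity in Section \ref{s:mult}, and the classification on the line in
Section \ref{s:line}.

\section{Preliminaries and main results}\label{s:mr}

We always assume
\begin{enumerate}
\item[(H)] $f\in C^1([0,1])\cap C^3((0,1])$, $f(0)=f'(0)=f(1)=0$,
$f'(1)<0$, and $f>0$ in $(0,1)$,
\end{enumerate}
together with one of the following conditions:
\begin{enumerate}
\item[(P)] $f''(s)\sim p(p-1)s^{p-2}$ as $s\to0$, for some $p>1$.
\item[(L)] The function $g(v):=e^{-v}f(e^v)$ satisfies
$g''(v)\sim\alpha(\alpha+1)|v|^{-\alpha-2}$ as $v\to-\infty$, for some
$\alpha>0$.
\end{enumerate}
Integration gives $f\sim s^p$ in the first case, and $g\sim|v|^{-\alpha}$,
$g'\sim\alpha|v|^{-\alpha-1}$ in the second. The model examples are
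$s^p(1-s)$ and $s(1-s)(1+|\log s|)^{-\alpha}$. A positive factor in $f$ can
be scaled out. Uniqueness will hold under the hypothesis
\begin{enumerate}
\item[(R)] Either (P) holds and $(N-2)p<N+2$, or (L) holds and $\alpha>1$.
\end{enumerate}
We extend $f$ by $0$ for $s<0$ and by $f'(1)(s-1)$ for $s>1$. Solutions take
values in $[0,1]$. An entire solution has bounded $C^{2+1/2,1+1/4}$ norm, and
it satisfies $0<u<1$ unless it is identically $0$ or $1$.

We recall two classical facts \cite{AW}. First, there is $c^*>0$ such that,
for $c>0$, the equation
\begin{equation}\label{trav}
W''+cW'+f(W)=0
\end{equation}
has a solution $W:\R\to(0,1)$ if and only if $c\ge c^*$. This solution
decreases from $1$ to $0$ and is unique up to translations. We denote it by
$U_c$, with $U_c(0)=1/2$, and write $U=U_{c^*}$. At $+\infty$ we have
$U'/U\to-c^*$, while $U_c'/U_c\to0$ for $c>c^*$. Second:
\begin{enumerate}
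\item[(S)] If $R_*$ is large, the solution with initial datum
$\frac12\mathbf 1_{\{|x|\le R_*\}}$ tends to $1$ as $t\to+\infty$, uniformly
in $\{|x|\le ct\}$, for every $c<c^*$.
\end{enumerate}

Let $\theta'=f(\theta)$, $\theta(0)=1/2$. For $k\in\R^N$ with $|k|<1/c^*$ put
\[
\varphi_0(x,t)=\theta(t),\qquad
\varphi_k(x,t)=U_{1/|k|}\Big(\frac{k\cdot x-t}{|k|}\Big)\quad(k\ne0).
\]
Let $\FF$ consist of zero and of all time translates of the $\varphi_k$. We
call $k$ the \emph{slope}, and assign the slope $0$ to the zero solution.

A \emph{cone} is a set $\CC(c,T)=\{t\le-T,\ |x|\le c|t|\}$ with $c,T>0$. A
statement holds \emph{in a cone} if it holds in $\CC(c,T)$ for some $c$ and
$T$. \emph{Exponentially small} means $O(e^{-\lambda|t|})$ for some
$\lambda>0$. For an entire solution set
\[
c(u):=\sup\Big\{c>0:\ \max_{|x|\le c|t|}u(x,t)\to0\ \text{ as }t\to-\infty\Big\},
\]
with $\sup\emptyset=0$. Thus $c(\varphi_k)=1/|k|$. We call $u$
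\emph{supercritical} if $c(u)>c^*$. This is the condition used in \cite{HN}.

\begin{Theorem}\label{unique}
Assume (R), and let $u$ be an entire solution with $c(u)>0$.
\begin{enumerate}
\item[(i)] There is exactly one $\varphi\in\FF$ such that $u-\varphi$ is
exponentially small in a cone. Moreover, $u\ge\varphi$ in $\R^N\times\R$.
\item[(ii)] If $u$ is supercritical, then $u=\varphi$.
\end{enumerate}
\end{Theorem}

We call $\varphi$ the \emph{background} of $u$. Part (ii) rules out, in
particular, V-shaped, conical and pyramidal fronts with supercritical faces.

\begin{Corollary}
Assume (R). Let $u(x,t)=w(x-cte)$, $|e|=1$, be a traveling wave. Suppose that
$w\to0$ uniformly at infinity in the circular cone with axis $e$ and
half-opening $\vartheta\le\pi/2$, where $c\sin\vartheta>c^*$. Then $u$ is a
planar front or zero.
\end{Corollary}

\noindent Indeed, the assumption gives $c(u)\ge c\sin\vartheta$. The next
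result shows that the bound on $\alpha$ in (R) cannot be lowered.

\begin{Theorem}\label{mult}
Assume (L) with $\alpha<1$. Let $\phi_1,\dots,\phi_J\in\FF\setminus\{0\}$
have distinct slopes $k_1,\dots,k_J$. Then there is a smallest entire
solution $u\ge\max_i\phi_i$. It is supercritical, and
$u\le(J^2+o(1))\max_i\phi_i$ in a cone as $t\to-\infty$. If $J\ge2$, then
$u\notin\FF$. If in addition $k_i\cdot e=1/c$ for all $i$, then $u$ is a
nonplanar traveling wave with velocity $ce$.
\end{Theorem}

On the line no assumption on $u$ is needed, and (R) allows every $p>1$.

\begin{Theorem}\label{line}
Let $N=1$ and assume (R). Every entire solution $u\not\equiv1$ has a
background. For each $\varphi\in\FF$ there are functions $X_\pm(t)$, with
$X_\pm(t)/|t|\to\pm c^*$ as $t\to-\infty$, that have the following property.
For every $(h_-,h_+)\in[-\infty,\infty)^2$ there is exactly one entire
solution $u$ with background $\varphi$ such that
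\begin{equation}\label{asym}
u(x,t)-\max\big\{\varphi(x,t),\ U(x-X_-(t)-h_-),\ U(X_+(t)-x-h_+)\big\}\to0
\end{equation}
uniformly in $x$ as $t\to-\infty$, where $U(+\infty)=0$. There are no other
entire solutions with background $\varphi$.
\end{Theorem}

The entire solutions other than $1$ are thus in bijection with
$\FF\times[-\infty,\infty)^2$. The four parameters are the slope and the
shift of the background, and the phases of two critical fronts.

\begin{Remark}
The restriction on $p$ in Theorem \ref{unique} cannot be dropped. For
$N\ge3$ and $p$ slightly above $\frac{N+2}{N-2}$, Fila and Yanagida \cite{FY}
found positive entire solutions of $u_t=\Delta u+u^p$ that tend to zero
uniformly as $t\to\pm\infty$. After rescaling, they solve \eqref{pde} if
$f(s)=s^p$ near $0$. We do not treat the case $\alpha=1$, and for $N\ge2$ we
do not classify the solutions with $c(u)\le c^*$.
\end{Remark}

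We shall often use the variable $\sigma$ defined by $u=\theta(-\sigma)$. It
satisfies
\begin{equation}\label{sigma}
\sigma_t=\Delta\sigma-\beta(\sigma)|\nabla\sigma|^2-1,\qquad
\beta(\sigma):=f'(\theta(-\sigma)),
\end{equation}
and $\beta'=-ff''$. For large $\sigma$,
\begin{equation}\label{beta}
0<\beta(\sigma)\le C\sigma^{-a},\qquad|\beta'(\sigma)|\le C\sigma^{-1-a}.
\end{equation}
Under (L) we have $\sigma\asymp|\log u|^{1+\alpha}$, and \eqref{beta} holds
with $a=\alpha/(1+\alpha)$. Under (P) we have $\sigma\asymp u^{1-p}$, and
\eqref{beta} holds for every $a\le1$; we take $a=3/4$. So (R) implies
$1/2<a<1$.

A function $\sigma=S(k\cdot x-t)$ solves \eqref{sigma} if
$|k|^2S''=1-S'+|k|^2\beta(S)S'^2$. For every $k\in\R^N$ this equation has a
solution on a half-line such that
\begin{equation}\label{tail}
S'(\eta)=1+O(\eta^{-a})\qquad\text{as }\eta\to+\infty .
\end{equation}
For $|k|<1/c^*$ we take the one that corresponds to $\varphi_k$. If $k\ne0$
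it satisfies $\beta S'=c\,(U_cf'(U_c)/f(U_c))\,|U_c'/U_c|\to0$, where
$c=1/|k|$. The equation then gives first $S'\to1$ and then \eqref{tail}. For
$|k|\ge1/c^*$ we start with $S$ large and $S'=1$. Then $S'$ stays in $[1,2]$,
and \eqref{tail} follows in the same way. By \eqref{tail}, the profiles
$\theta(-S)$ and their derivatives decay more slowly than any exponential.

\section{Comparison lemmas}\label{s:tools}

A nonnegative continuous function $z$ is called a subsolution of a linear
equation if it is $C^{2,1}$ and satisfies the corresponding inequality on
$\{z>0\}$. For $c>0$ let
\[
E_c(x,t):=\exp\Big\{\frac c4\Big(\sqrt{(4N/c)^2+|x|^2}+ct\Big)\Big\}.
\]
Then $E_c\ge1$ on the lateral boundary of $\CC(c,T)$, and
$E_c\le Ce^{-c^2|t|/8}$ in $\CC(c/2,T)$. If $|b|\le c/4$, then
$(\partial_t-\Delta-b\cdot\nabla)E_c\ge\frac{c^2}{16}E_c$.

\begin{Lemma}\label{l:exp}
Let $z\ge0$ be a bounded subsolution of $z_t=\Delta z+b\cdot\nabla z+m(t)z$
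in $\CC(c,T)$, where $|b|\le c/4$ and $0\le m\le c^2/16$. If
$\exp(\int_{-\tau}^{-T}m)\sup z(\cdot,-\tau)\to0$ as $\tau\to\infty$, then
$z\le(\sup z)E_c$.
\end{Lemma}

\begin{proof}
By the maximum principle,
$z\le(\sup z)E_c+\exp(\int_{-\tau}^tm)\sup z(\cdot,-\tau)$ for $t\ge-\tau$.
Let $\tau\to\infty$.
\end{proof}

\begin{Lemma}\label{l:zero}
Let $z\ge0$ be a bounded subsolution of $z_t=\Delta z+m(t)z$ in
$\R^N\times(-\infty,t_0]$, with $m$ bounded. Suppose that
$z\le Ce^{-\lambda|t|}$ in $\CC(c,T)$, and that
$\limsup_{t\to-\infty}m<\min(\lambda,c^2/4)$. Then $z\equiv0$.
\end{Lemma}

\begin{proof}
For fixed $(x,t)$, the heat kernel gives
\[
z(x,t)\le C\exp\Big(\int_{-\tau}^tm\Big)
\big(e^{-\lambda\tau}+e^{-(c^2/4-o(1))\tau}\big)\to0
\qquad\text{as }\tau\to\infty.\qedhere
\]
\end{proof}

\begin{Lemma}\label{l:liou}
Suppose that $|z|\le C|t|^{\rho}$ and $|z_t-\Delta z|\le C|t|^{-1-\mu}$ in a
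cone, where $0\le\rho<1/2$ and $\mu>0$. Then $|z-z_\infty|\le C|t|^{-\mu}$ in
a cone, for some constant $z_\infty$.
\end{Lemma}

\begin{proof}
Let the cone be $\CC(c,T)$. Let $\zeta$ be a smooth function of $x/|t|$ that
equals $1$ for $|x|\le c|t|/2$ and $0$ for $|x|\ge3c|t|/4$. By interior
estimates, $(\partial_t-\Delta)(\zeta z)=\zeta(z_t-\Delta z)+r$, where $r$ is
bounded and vanishes for $|x|\le c|t|/2$. Write Duhamel's formula from time
$-\tau$, at a point with $|x|\le c|t|/4$. The value of $r$ at time $s$
contributes $O(e^{-\kappa|s|})$ for some $\kappa>0$. Hence the source
integrals converge as $\tau\to\infty$, and they are $O(|t|^{-\mu})$. The
remaining term $e^{(t+\tau)\Delta}(\zeta z)(\cdot,-\tau)$ therefore converges
too. Its first derivatives are $O(\tau^{\rho-1/2})$, so its limit is
constant.
\end{proof}

The last lemma says that a front moving slightly faster than $c^*$ can be
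added to any small supersolution.

\begin{Lemma}\label{l:bar}
Let $c_1>c^*$. There are $\ep_0>0$, $R_0>L>0$ and a decreasing, exponentially
decaying function $\Psi$ on $[0,\infty)$ with $\Psi(0)=1$ such that the
following holds. Let $s(x,t)$ be one of the functions
\[
e\cdot x-ct+\mathrm{const}\quad(|e|=1,\ c\ge c_1),\qquad
R+c_1(t_0-t)-\sqrt{L^2+|x-x_0|^2}\quad(R\ge R_0,\ t\le t_0).
\]
If $w$ is a supersolution of \eqref{pde} with $0\le w\le\ep_0$ in a subset of
$\{s>0\}$, then $w+\Psi(s)$ is a supersolution there.
\end{Lemma}

\begin{proof}
Let $\Psi=(1+\ep)U(\cdot+s_1)$, with $s_1$ chosen so that $\Psi(0)=1$. Then
\[
\Psi''+c_1\Psi'+f(\Psi)=(1+\ep)(c_1-c^*)U'+f((1+\ep)U)-(1+\ep)f(U).
\]
The last two terms add up to at most $C\ep U$. Their sum is nonpositive where
$U$ lies in a fixed neighborhood of $1$, and elsewhere $-U'\ge\kappa U$ with
$\kappa>0$ independent of $\ep$. For small $\ep$ we thus have
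$\Psi''+c_1\Psi'+f(\Psi)\le-\eta\Psi$ on $[0,\infty)$, for some $\eta>0$.
Also $|\Psi'|+|\Psi''|\le C\Psi$, and $\Psi''>0$ on some half-line
$[s_0,\infty)$.

Put $B=\Psi(s)$. In the planar case, $B_t-\Delta B-f(B)\ge\eta B$. In the
radial case, with $\ell=\sqrt{L^2+|x-x_0|^2}$,
\[
B_t-\Delta B-f(B)\ge\eta B+\Psi''L^2/\ell^2-N|\Psi'|/L .
\]
Where $s\le s_0$ we have $\ell\ge R_0-s_0$. So the right-hand side is at
least $\eta B/2$ if first $L$ and then $R_0$ are taken large. Finally,
\[
f(w+B)-f(w)-f(B)=\int_0^B(f'(w+r)-f'(r))\,dr\le\eta B/2
\]
if $\ep_0$ is small, since $f'$ is uniformly continuous.
\end{proof}

\section{The solution far ahead}\label{s:far}

In this section we assume (R), and $u$ is a positive entire solution with
$c(u)>0$. The threshold $T$ in the cones is increased whenever necessary.

\begin{Proposition}\label{p:grad}
Either $u$ is exponentially small in a cone, or
\begin{equation}\label{grad}
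\sigma\asymp|t|,\qquad|\nabla\sigma|\le C\qquad\text{in a cone.}
\end{equation}
\end{Proposition}

For power nonlinearities we use two known theorems on the equation
$v_t=\Delta v+v^p$ with $p>1$ and $(N-2)p<N+2$. Let $\gamma=1/(p-1)$.
\begin{enumerate}
\item[(Q)] There is no positive classical solution in $\R^N\times\R$
\cite{Q}.
\item[(MZ)] A solution in $\R^N\times(-\infty,t_0)$ with
$0\le v\le C(t_0-t)^{-\gamma}$ is independent of $x$ \cite{MZ}.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{p:grad} under (P)]
Fix $c>0$ with $4c<c(u)$. Choose $T$ so that $f''(u)>0$ and
$f'(u)\le c^2/16$ in $\CC(c,T)$.

\paragraph{Step 1}
We show that $u\le C|t|^{-\gamma}$ in $\CC(2c,T)$, by the doubling argument
of \cite{PQS}. Let $M=u^{1/(2\gamma)}$, and suppose that
$M\sqrt{|t|}\ge4n$ at a point $(x_n,t_n)$ of this cone. Use the distance
$|x-x'|+|t-t'|^{1/2}$. If the ball of radius $n/M$ about the current point
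contains a point at which $M$ is more than twice as large, move to that
point. The process stops, since $M$ is bounded. All the balls lie within
distance $\sqrt{|t_n|}/2$ of $(x_n,t_n)$, where $u\to0$ uniformly. Rescale
$u$ at the final point by its value there, and rescale space and time by
$1/M$ and $1/M^2$. A subsequence converges to a bounded entire solution of
$v_t=\Delta v+v^p$ with $v(0,0)=1$. This contradicts (Q).

Now let $(x_n,t_n)\in\CC(c,T)$ with $t_n\to-\infty$. The functions
$|t_n|^\gamma u(x_n+\sqrt{|t_n|}\,y,|t_n|s)$ converge in
$C^{2,1}_{\rm loc}(\R^N\times(-\infty,-\frac12))$ along a subsequence. The
limit is bounded by $C|s|^{-\gamma}$, so it is independent of $y$ by (MZ).
Therefore, uniformly in $\CC(c,T)$,
\begin{equation}\label{flat}
|D^2u|=o(|t|^{-\gamma-1}),\qquad u_t=f(u)+o(|t|^{-\gamma-1}).
\end{equation}

\paragraph{Step 2}
For $|e|=1$ and $0<\ep\le1$, let $Z=u_{ee}+\ep u_t$. Then
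\[
Z_t-\Delta Z-f'(u)Z=f''(u)u_e^2\ge0\qquad\text{in }\CC(c,T).
\]
By \eqref{flat}, $Z=\ep f(u)+o(|t|^{-\gamma-1})$. On the set $\{Z<0\}$ we
thus have $u=o(|t|^{-\gamma})$, and so $f'(u)\le1/|t|$ for $t\le-T_\ep$.
Apply Lemma \ref{l:exp} to the negative part $Z_-=o(|t|^{-\gamma-1})$, with
$m=1/|t|$ for $t\le-T_\ep$ and $m=c^2/16$ afterwards. We get $Z\ge-CE_c$,
with $C$ independent of $\ep$ and $e$. Letting $\ep\to0$ gives
\[
D^2u\ge-CE_c\,I\qquad\text{in }\CC(c,T).
\]
So, up to an exponentially small error, $u(\cdot,t)$ is convex in the ball of
radius $c|t|/2$. As $0<u\le C|t|^{-\gamma}$ there, we conclude that
\begin{equation}\label{gradu}
|\nabla u|\le C|t|^{-\gamma-1}\qquad\text{in }\CC(c/4,T).
\end{equation}

\paragraph{Step 3}
The bounded function $h(t)=|t|^\gamma u(0,t)$ satisfies
$|t|h'=h^p-\gamma h+o(1)$, by \eqref{flat}. For large $|t|$ it can cross a
level other than $0$ and $\gamma^\gamma$ in one direction only. Hence it has
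a limit as $t\to-\infty$. If the limit is positive, \eqref{gradu} gives
$u\asymp|t|^{-\gamma}$ in a cone. Then \eqref{grad} follows, since
$|\nabla\sigma|=|\nabla u|/f(u)$. If the limit is zero, \eqref{gradu} gives
$f(u)/u\le\gamma/(2|t|)$ in a cone. Lemma \ref{l:exp} with $z=u$ then shows
that $u$ is exponentially small in a cone.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:grad} under (L)]
Let $v=\log u$, so that $v_t=\Delta v+|\nabla v|^2+g(v)$. Fix $0<c<c(u)$.
Choose $T$ so that $g',g''>0$, $f'(u)=g+g'\le c^2/16$ and $u<1/4$ in
$\CC(c,T)$.

\paragraph{Step 1}
Let $\mathcal L=\partial_t-\Delta-2\nabla v\cdot\nabla$ and
$Z_e=v_{ee}+\ep v_t$, where $|e|=1$ and $0<\ep\le1$. Differentiating the
equation, we find
\begin{equation}\label{LZ}
\mathcal LZ_e\ge2v_{ee}^2+g'Z_e,\qquad
(\partial_t-\Delta)(uZ_e)=u\,\mathcal LZ_e+g\,uZ_e .
\end{equation}
Put $y=\max_e(uZ_e)_-$. Since $u$ is positive and has bounded Hessian,
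$|\nabla u|^2\le Cu$. Hence $y<C_0$, with $C_0$ independent of $\ep$.

At a point where $y>0$, take a maximizing $e$. Then $v_{ee}$ is the least
eigenvalue of $D^2v$, so $v_t\ge Nv_{ee}+g$ and
$(N+1)|v_{ee}|\ge|Z_e|+\ep g$. With $\kappa=2/(N+1)^2$ this gives
$2v_{ee}^2\ge\kappa Z_e^2+2\kappa\ep g|Z_e|$. Since $g'/g\to0$, we have
$g'\le2\kappa\ep g$ for $t\le-T_\ep$. At such a point, therefore,
\[
(\partial_t-\Delta)(-uZ_e)\le gy-\kappa y^2/u .
\]
The function $\bar y=u/(\kappa(t+\tau))+C_0E_c$ satisfies
$(\partial_t-\Delta)\bar y>g\bar y-\kappa\bar y^2/u$. It exceeds $y$ near
$t=-\tau$ and on the lateral boundary. So there is no first contact point,
and $y\le\bar y$ for $-\tau<t\le-T_\ep$. Letting $\tau\to\infty$ gives
$y\le C_0E_c$ for $t\le-T_\ep$. By \eqref{LZ}, each $-uZ_e$ is a subsolution
of $z_t=\Delta z+f'(u)z$, so this bound persists up to $t=-T$. Letting
$\ep\to0$, we obtain
\begin{equation}\label{logconv}
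uD^2v\ge-Ce^{-\lambda_0|t|}I\quad\text{and hence}\quad
u_t\ge f(u)-Ce^{-\lambda_0|t|}
\end{equation}
in $\CC(c/2,T)$, where $\lambda_0=c^2/8$.

\paragraph{Step 2}
Suppose that $\sigma(x,t)<|t|/4$, with $|x|\le c|t|/4$ and $|t|$ large. On
the segment $\{x\}\times[t,t/2]$, \eqref{logconv} gives $\sigma_t\le-1/2$ as
long as $\sigma\le|t|/4$. Then $\sigma(x,t/2)<0$, which contradicts $u<1/4$.
Therefore
\begin{equation}\label{upper}
\sigma\ge|t|/4,\qquad g(v)\le C|t|^{-a}\qquad\text{in }\CC(c/4,T).
\end{equation}

\paragraph{Step 3}
Let $0<\lambda\le c^2/128$, to be fixed below. Set
$w=-\log(u+e^{-\lambda|t|})$ and $\ell(t)=w(0,t)$. For large $|t|$ we have
$1\le w\le\lambda|t|$ in $\CC(c/2,T)$, and
$D^2w\le Ce^{-\lambda_0|t|/2}I$ by \eqref{logconv}. So $w(\cdot,t)$ is
positive, and it is concave up to an exponentially small error. It follows
that
\begin{equation}\label{conc}
w\le3\ell(t),\qquad|\nabla w|\le C_1\ell(t)/|t|\qquad\text{in }\CC(c/4,T),
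\end{equation}
where $C_1$ depends only on $c$.

In particular, $u(x,2t)\le\exp(-\ell(2t)+b|x|)$ in this cone, with
$b=C_1\ell(2t)/(2|t|)\le C_1\lambda$. By \eqref{upper}, for $2t\le t'\le t$
we may compare $u(x,t')$ with
\[
e^{C|t|^{-a}(t'-2t)}\Big(e^{-\ell(2t)+Nb^2(t'-2t)}
\sum_{i=1}^N2\cosh(\sqrt N\,bx_i)+E_{c/4}(x,t')\Big).
\]
We have $E_{c/4}(0,t)\le Ce^{-c^2|t|/64}\le Ce^{-\ell(2t)}$. Hence
\[
u(0,t)\le\exp\big(-(1-C_2\lambda)\ell(2t)+C|t|^{1-a}\big),
\qquad C_2=NC_1^2/2 .
\]
Fix $\lambda$ so small that $\Theta:=(1-C_2\lambda)^{-1}\in(1,2^{1-a})$.

If $\ell(t)>\lambda|t|/2$ for all large $|t|$, then $u$ is exponentially
small in a cone, by \eqref{conc}. Otherwise $\ell(t)\le\lambda|t|/2$ for some
$t$ with $|t|$ as large as we please. Then $u(0,t)\ge e^{-\ell(t)}/2$, and so
\[
\ell(2t)\le\Theta\ell(t)+C|t|^{1-a}\le\lambda|2t|/2 .
\]
We can iterate this, and get $\ell(2^jt)\le C2^{j(1-a)}$. The second
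inequality in \eqref{logconv} extends the bound to intermediate times, so
$\ell(t)\le C|t|^{1-a}$. Now \eqref{conc} gives $|v|\le C|t|^{1-a}$ and
$|\nabla v|\le C|t|^{-a}$ in $\CC(c/4,T)$. Since
$\sigma\asymp|v|^{1/(1-a)}$ and $|\nabla\sigma|=|\nabla v|/g(v)$, these
bounds and \eqref{upper} give \eqref{grad}.
\end{proof}

The next step is where $a>1/2$ is needed. Over a time $|t|$, the drift
$2\beta\nabla\sigma$ in \eqref{sigma} acts over a distance
$O(|t|^{1-a})$, which must be small compared with the diffusion length
$|t|^{1/2}$.

\begin{Proposition}\label{p:asym}
Suppose that \eqref{grad} holds. Then there is $k\in\R^N$ with the following
property. If $S$ is as in \eqref{tail}, then for a suitable time translate
$V$ of $\theta(-S(k\cdot x-t))$, the difference $u-V$ is exponentially small
in a cone.
\end{Proposition}

\begin{proof}
The bounded vector field $G=\nabla\sigma$ satisfies
\[
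G_t-\Delta G=-2\beta(\sigma)(G\cdot\nabla)G-\beta'(\sigma)|G|^2G .
\]
Suppose that $|G-k|\le C|t|^{-\mu}$ in a cone, for some vector $k$ and some
$\mu\in[0,a]$. This is true for $\mu=0$. By \eqref{beta} and interior
estimates on parabolic cylinders of radius comparable to $|t|^{1/2}$, we have
$|\nabla G|\le C|t|^{-1/2-\mu}$ in a smaller cone. Hence
\[
|G_t-\Delta G|\le C|t|^{-1-\mu'},\qquad\mu'=\min(\mu+a-\tfrac12,\,a).
\]
By Lemma \ref{l:liou}, the assumption holds with $\mu'$ in place of $\mu$.
After finitely many steps we reach $\mu=a$. Then \eqref{sigma} gives
$\sigma_t=-1+O(|t|^{-a})$. So, in a cone,
\[
\nabla\sigma=k+O(|t|^{-a}),\qquad\sigma=k\cdot x-t+O(|t|^{1-a}).
\]
By \eqref{tail}, $\sigma_V=S(k\cdot x-t)$ satisfies the same two estimates.
The difference $d=\sigma-\sigma_V$ solves
\begin{equation}\label{diff}
d_t=\Delta d+b\cdot\nabla d+qd,\qquad|b|\le C|t|^{-a},\quad
|q|\le C|t|^{-1-a}.
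\end{equation}
Thus $|d|\le C|t|^{1-a}$ and $|d_t-\Delta d|\le C|t|^{-2a}$. By Lemma
\ref{l:liou}, $d$ converges to a constant, uniformly in a cone. Since
$S'\to1$, a time translation of $\sigma_V$ makes this constant zero. As $q$
is integrable in time, Lemma \ref{l:exp} now applies to $|d|$. Hence $d$ is
exponentially small in a cone, and so is $u-V$.
\end{proof}

\section{Global uniqueness of supercritical fronts}\label{s:uniq}

\begin{proof}[Proof of Theorem \ref{unique}(i)]
By \eqref{tail}, two distinct members of $\FF$ are not exponentially close in
any cone. So $\varphi$ is unique. If $u$ is exponentially small in a cone, we
take $\varphi=0$. Otherwise let $V$ be given by Proposition \ref{p:asym}, so
that $|u-V|\le Ce^{-\lambda|t|}$ in some $\CC(c',T)$.

If $k=0$, then $(V-u)_+$ satisfies the hypotheses of Lemma \ref{l:zero},
because $V\to0$ uniformly as $t\to-\infty$ and $f'(0)=0$. Hence $u\ge V$.

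Let $k\ne0$. Put $c=1/|k|$ and $\xi=c(k\cdot x-t)$, and write $V=\psi(\xi)$.
Choose $\xi_1$ so large that $f'\le\eta$ on $[0,\psi(\xi_1)]$, where
$\eta<\min(\lambda,c'^2/4,c^2/4)$. Define
\[
w_0(\xi)=\big(\psi(\xi)-e^{-c(\xi-\xi_1)/2}\big)_+\quad(\xi>\xi_1),
\qquad w_0(\xi)=0\quad(\xi\le\xi_1).
\]
This is a subsolution of \eqref{trav}, and it vanishes near $\xi_1$. Lemma
\ref{l:zero}, applied to $(w_0-u)_+$, gives $u\ge w_0(\xi)$ everywhere.

The solution of $w_t=w_{\xi\xi}+cw_\xi+f(w)$ with datum $w_0$ increases in
time to a solution $W$ of \eqref{trav}. We may start the comparison with $u$
at arbitrarily negative times, so $w_0\le W\le u<1$. Hence $c\ge c^*$, and
$W$ is a translate of $U_c$. Since $w_0$ decays more slowly than any
exponential, $c>c^*$. Thus $V\in\FF$, and $W$ is a translate of $\psi$.
Finally, $W\ge\psi-O(e^{-c\xi/2})$, while $|\psi'|$ decays more slowly than
any exponential. This forces $W\ge\psi$, and so $u\ge V$.
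\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}(ii)]
Fix $c^*<c_1<c(u)$. Since $u\ge\varphi$, we have $c_1|k|<1$. We use the
notation of Lemma \ref{l:bar}, with the radial function $s$ and
$D=\{t\le t_0,\ s>0\}$. We claim that
\begin{equation}\label{claim}
\varphi\le\ep_0\ \text{ in }D\quad\Longrightarrow\quad
u(x_0,t_0)\le\varphi(x_0,t_0)+\Psi(R-L).
\end{equation}
Indeed, $z=(u-\varphi-\Psi(s))_+$ vanishes near the lateral boundary of $D$,
and we extend it by zero. Since $c_1<c(u)$, we have $u\to0$ uniformly in $D$
as $t\to-\infty$. By Lemma \ref{l:bar}, $z$ is therefore a subsolution of
$z_t=\Delta z+m(t)z$, with $m$ bounded and $m(t)\to0$. It is exponentially
small in a cone, so $z\equiv0$ by Lemma \ref{l:zero}.

If $k=0$, then \eqref{claim} applies for all $x_0$, all $R\ge R_0$ and all
sufficiently negative $t_0$. Letting $R\to\infty$ gives $u=\varphi$.

If $k\neq0$, write $\varphi=\psi(\xi)$ as before, and choose $\xi_1$ with
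$\psi(\xi_1)\le\ep_0$. In $D$ we have $\xi\ge\xi(x_0,t_0)-R$, because
$c>c_1$. So \eqref{claim} applies with $R=\xi(x_0,t_0)-\xi_1$ whenever this
is at least $R_0$. With $\xi_2=\xi_1+R_0$, we obtain $u\le w^0(\xi)$
everywhere, where
\[
w^0=\min\{1,\ \psi+\Psi(\cdot-\xi_2)\}\quad(\xi>\xi_2),\qquad
w^0=1\quad(\xi\le\xi_2).
\]
By Lemma \ref{l:bar}, $w^0$ is a supersolution of \eqref{trav}. The solution
with datum $w^0$ in the moving frame decreases to a solution $W$ of
\eqref{trav} with $u\le W\le w^0$. This $W$ is a translate of $\psi$, and it
exceeds $\psi$ by at most an exponentially decaying function. Hence
$W\le\psi$, and $u=\varphi$.
\end{proof}

\section{Multiplicity for weakly degenerate nonlinearities}\label{s:mult}

\begin{proof}[Proof of Theorem \ref{mult}]
Here $a<1/2$. Fix $c^*<c_1<\min_i1/|k_i|$, and let
\[
v_i(x,t)=\log\phi_i(x,t+1/|t|),\qquad
\bar v=2\log\sum_ie^{v_i/2},\qquad\pi_i=e^{(v_i-\bar v)/2}.
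\]
Then $\sum_i\pi_i=1$. By \eqref{tail}, in $\CC(c_1,T)$ we have
\[
|v_i|\asymp|\bar v|\asymp|t|^{1-a},\quad
\partial_tv_i\asymp g(v_i)\asymp|t|^{-a},\quad
\nabla v_i=-g(v_i)(k_i+o(1)),\quad g'(\bar v)\le C/|t|.
\]
We claim that $w=e^{\bar v}$ is a supersolution in this cone if $T$ is large.
A direct computation gives, for some $\kappa>0$,
\begin{align*}
\bar v_t-\Delta\bar v-|\nabla\bar v|^2-g(\bar v)\ge{}&
\frac12\sum_{i<j}\pi_i\pi_j|\nabla v_i-\nabla v_j|^2+\kappa|t|^{-2-a}\\
&-\sum_i\pi_i\big(g(\bar v)-g(v_i)\big).
\end{align*}
The second term on the right comes from the shift $1/|t|$. At a given point,
label the indices so that $\pi_1$ is the largest; then $\pi_1\ge1/J$. Since
$g$ is convex and $\pi_1\log(1/\pi_1)\le1-\pi_1$, the last sum is at most
\[
\frac C{|t|}\sum_{j\ne1}\pi_j\Big(1+\log\frac1{\pi_j}\Big).
\]
The indices with $\pi_j\le|t|^{-3}$ contribute $O(|t|^{-4}\log|t|)$, which is
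absorbed by $\kappa|t|^{-2-a}$. For each of the others,
$|v_j-v_1|\le6\log|t|$, so $g(v_j)/g(v_1)\to1$. Since $k_j\ne k_1$, the first
sum then contains a term of order at least $\pi_j|t|^{-2a}$. This absorbs
$C\pi_j|t|^{-1}\log|t|$, because $2a<1$. The claim follows.

We have $\max_i\phi_i\le w\le(J^2+o(1))\max_i\phi_i$ in $\CC(c_1,T)$, and in
particular $w\to0$ there. Apply Lemma \ref{l:bar} with $x_0=0$, $t_0=-T$ and
$R=R_0$. For large $T$ the set $\{s>0\}$ lies in $\CC(c_1,T)$. The function
$\bar u$ equal to $\min\{1,w+\Psi(s)\}$ on this set, and to $1$ outside it,
is a supersolution for $t\le-T$. It lies above every $\phi_i$.

Let $u_n$ be the solution that equals $\max_i\phi_i$ at time $-n$. These
solutions increase with $n$ and stay below $\bar u$. Their limit $u$ is the
smallest entire solution above all the $\phi_i$. From $u\le\bar u$ we get
$c(u)\ge c_1$ and the stated upper bound. A member of $\FF$ that lies above
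$\phi_i$ has slope $k_i$, so $u\notin\FF$ if $J\ge2$. By minimality, $u$ is
invariant under every space-time translation that preserves all the $\phi_i$.
This gives the last statement.
\end{proof}

\section{Entire solutions on the line}\label{s:line}

From now on $N=1$ and (R) holds. We first show that every positive entire
solution spreads. This is not immediate, since for $p>3$ small solutions of
the Cauchy problem may die out. We use a gradient bound of Modica type
\cite{Mo}.

\begin{Lemma}\label{l:inv}
For $\delta,\ep\in(0,1)$ and $c<c^*$ there is $T_0$ with the following
property. If $u$ is a solution for $t\ge t_0-T_0$ and
$u(x_0,t_0)\ge\delta$, then $u\ge1-\ep$ for $t\ge t_0+T_0$ and
$|x-x_0|\le c(t-t_0)$. In particular, $c(u)\ge c^*$ for every entire solution
$u\not\equiv1$.
\end{Lemma}

\begin{proof}
Suppose that a positive entire solution has supremum $M<1$. Let
$F(s)=\int_0^sf$. On the closure of the set of its translates, the quantity
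$P=w_x^2/2+F(w)$ attains a maximum $P^*$, say for $w$ at the origin. Where
$w_x\ne0$,
\[
P_t-P_{xx}=\frac{f(w)-w_{xx}}{w_x}\,P_x .
\]
If $P^*>F(M)$, the strong maximum principle shows that the closed set
$\{x:P(x,0)=P^*\}$ is also open. Then $|w_x(\cdot,0)|$ is bounded away from
zero on $\R$, which is impossible. So $w_x^2\le2(F(M)-F(w))$ for every $w$ in
the closure.

Now take such a $w$ with $w(0,0)=M$. Let $v''+f(v)=0$, $v(0)=M$, $v'(0)=0$,
and let $\pm\ell$ be the first zeros of $v$. Integrating the gradient bound
gives $w(\cdot,0)\ge v$ on $[-\ell,\ell]$. Since $w>0$, the strong maximum
principle yields $w(0,t)>M$ for $t>0$, a contradiction.

Every positive entire solution therefore has supremum $1$. By compactness and
the strong maximum principle, it exceeds $1/2$ on an interval of length
$2R_*$ at some time. By (S), it tends to $1$ locally uniformly as
$t\to+\infty$. If the lemma failed along a sequence $T_0\to\infty$, with
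$x_0=t_0=0$, the solutions would converge to a positive entire solution. They
would then exceed $1/2$ on $[-R_*,R_*]$ at a fixed positive time,
contradicting (S).
\end{proof}

By Theorem \ref{unique}, every entire solution $u\not\equiv1$ now has a
background. Let $\EE(\varphi)$ be the set of those with background $\varphi$,
and let $k$ be the slope of $\varphi$.

Put $c_0=c^*/2$, $\lambda_1=c_0/10$ and $\lambda=\lambda_1/24$. Fix a smooth
nonincreasing function $\chi$ with $\chi(s)=1$ for $s\le0$ and
$\chi(s)=e^{-\lambda s}$ for $s\ge1$. By \emph{interfaces} we mean smooth
functions $Y_-<Y_+$, defined for $t\le-T$, with $c_0\le\mp Y_\pm'\le C$. We
also allow $Y_-\equiv-\infty$ and $Y_+\equiv+\infty$. Set
\[
\rho=\min(x-Y_-,\,Y_+-x),\qquad\omega=\chi(x-Y_-)+\chi(Y_+-x).
\]
For a vector field $D=d_1\partial_x+d_2\partial_t$ with constant
coefficients, write $w^h(x,t)=w(x+d_1h,t+d_2h)$. The following lemma is a
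weighted version of the barriers of Fife and McLeod \cite{FM}; compare
\cite{Ro}.

\begin{Lemma}\label{l:FM}
Suppose that at least one interface is finite. Let $w$ be a $C^{2,1}$
function with values in $[0,1]$ such that, uniformly in a region $Q$ and as
$t\to-\infty$:
\begin{enumerate}
\item[(a)] $w\to1$ as $\rho\to-\infty$, and $w\to0$ as $\rho\to+\infty$;
\item[(b)] for each $L$, $Dw$ is bounded below by a positive constant on
$\{|\rho|\le L\}$;
\item[(c)] $(Dw)_-/\omega\to0$.
\end{enumerate}
For every small $\mu>0$ there are $K,\ep_*,T>0$ with the following property.
Let $0<\ep(t)\le\ep_*$, $\ep'\ge-\mu\ep$, $h'=K\ep$ and $h_0\in\R$. Then
\[
(w+\ep(t)\omega)^{h_0+h(t)}\quad\text{and}\quad(w-\ep(t)\omega)^{h_0-h(t)}
\]
are a supersolution and a subsolution of \eqref{pde}, respectively, wherever
the translated point lies in $Q\cap\{t\le-T\}$ and satisfies
$|w_t-w_{xx}-f(w)|\le\mu\ep(t)\omega$.
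\end{Lemma}

\begin{proof}
Apart from the residual of $w$, the residual of the first function is
\[
K\ep(Dw+\ep D\omega)+\ep'\omega+A,\qquad
A=\ep(\omega_t-\omega_{xx})-f(w+\ep\omega)+f(w).
\]
Choose $L$ large. Where $\rho\ge L$, we have
$\omega_t-\omega_{xx}\ge\lambda(c_0-\lambda)\omega$, and $f'$ is small
between $w$ and $w+\ep\omega$. Where $\rho\le-L$, we have
$\omega_t-\omega_{xx}\ge0$ and $f'\le f'(1)/2$. In both regions
$A\ge4\mu\ep\omega$ if $\mu$ is small. Where $|\rho|\le L$, all terms except
the first are $O(\ep)$, and by (b) the first one dominates if $K$ is large
and $\ep_*$ is small. With $K$ fixed, (c) and the bound
$|D\omega|\le C\omega$ let us choose $T$ and $\ep_*$ so that the first term
is at least $-\mu\ep\omega$ everywhere. The subsolution is treated in the
same way.
\end{proof}

\begin{Lemma}\label{l:crit}
Let $w$ be an entire solution. Suppose that, for some function $Y(t)$, we
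have $w\le Ce^{-\lambda_1(x-Y(t))}$, and $w\to1$ as $x-Y(t)\to-\infty$,
uniformly in $t$. Then $w$ is a translate of $U(x-c^*t)$.
\end{Lemma}

\begin{proof}
Let $\xi=x-c^*t$. Lemma \ref{l:FM} applies to $U(\xi)$, with $Y_-=c^*t$,
$Y_+=+\infty$ and $D=-\partial_x$. At any time $s$, the function $w$ lies
between a translate of $U-\ep_*\chi$ and a translate of $U+\ep_*\chi$, both
centered within a fixed distance of $Y(s)$. Use
$\ep(t)=\ep_*e^{-\mu(t-s)}$. The shifts $h(t)$ are uniformly bounded, so
$Y(s)-c^*s$ is bounded as $s\to-\infty$. Letting $s\to-\infty$, we see that
$w$ lies between two translates of $U(\xi)$.

We now use the weighted energy
$\int e^{c^*\xi}(w_\xi^2/2-F(w))\,d\xi$, as in \cite{FM,MN}. It is bounded,
and its time derivative in the moving frame is
$-\int e^{c^*\xi}w_t^2\,d\xi$. So along a sequence $s_n\to-\infty$, $w$
converges to a steady state in this frame, that is, to a translate $U_0$ of
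$U$. Then $\ep_n:=\sup|w(\cdot,s_n)-U_0|/\chi\to0$. Lemma \ref{l:FM} with
$\ep(t)=(C\ep_n+1/n)e^{-\mu(t-s_n)}$ gives $w=U_0$ in the limit.
\end{proof}

\begin{Lemma}\label{l:ends}
Each $u\in\EE(\varphi)$ has interfaces, with $\pm Y_\pm\ge c_0|t|$, such
that:
\begin{enumerate}
\item[(i)] $u-\varphi$ and its first derivatives are bounded by
$C(e^{-\lambda_1(x-Y_-)}+e^{-\lambda_1(Y_+-x)})$.
\item[(ii)] $u\to1$ as $\rho\to-\infty$, uniformly in $t$.
\item[(iii)] As $t\to-\infty$, one of two alternatives holds on the left.
In the first, $u-\varphi\to0$ uniformly in $x\le0$, with $Y_-=t/k+O(1)$ if
$k>0$ and $Y_-\equiv-\infty$ if $k\le0$. In the second, $Y_-/t\to c^*$, and
there is a continuous function $X=Y_-+O(1)$ such that
$u(X(t)+x,t+s)\to U(x-c^*s)$ locally uniformly in $(x,s)$. The symmetric
statement holds on the right.
\end{enumerate}
\end{Lemma}

\noindent In the second alternative we call $u$ \emph{critical on the left}.

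\begin{proof}
We carry out the construction on the left. Choose $\delta\in(0,\frac14)$ with
$f'\le c_0^2/4$ on $[0,2\delta]$, and set
\[
X_0(t)=\sup\{x\le0:u(x,t)\ge\delta\},\qquad
Y(t)=\sup_{s\le t}\big(X_0(s)+c_0(t-s)\big).
\]
By Lemma \ref{l:inv}, $X_0\le Y\le\frac34c^*t$ for $t\le-T$. After increasing
$T$, either $Y\equiv-\infty$ or $Y$ is finite for all such $t$. The function
$Y-c_0t$ is nondecreasing. Let $\tilde Y$ be the analogue of $Y$ on the
right.

\paragraph{Step 1}
Fix $t_0$. Consider the lines $x=y(t):=Y(t_0)+c_0(t-t_0)$ and
$x=\tilde y(t):=\tilde Y(t_0)-c_0(t-t_0)$, for $t\le t_0$. Between them
$u\le\delta$, and $u\to0$ uniformly as $t\to-\infty$. Apply Lemma
\ref{l:zero} to
\[
\big(u-\varphi-\delta e^{-c_0(x-y)/2}-\delta e^{-c_0(\tilde y-x)/2}\big)_+,
\]
extended by zero outside this region. If $Y\equiv-\infty$, replace $Y(t_0)$
by a number that is then sent to $-\infty$; do the same for $\tilde Y$. We
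obtain, for all $x$,
\begin{equation}\label{tails}
0\le u-\varphi\le C\big(e^{-c_0(x-Y)/2}+e^{-c_0(\tilde Y-x)/2}\big).
\end{equation}

Let $Y$ be finite. Over a time interval $[s,s+1]$, the bound \eqref{tails} at
time $s$ deteriorates by at most a constant factor. Also
$\varphi\le\delta/2$ for $Y(s)+C\le x\le0$ during this interval, since
$\varphi(Y(s),s)\le\delta$. Hence $X_0\le Y(s)+C$ on $[s,s+1]$, and therefore
$Y(s+1)\le Y(s)+C$. Mollifying $Y$ and $\tilde Y$ changes them by a bounded
amount and produces interfaces $Y_\pm$. Interpolation between \eqref{tails}
and the uniform $C^{2+1/2,1+1/4}$ bounds gives (i).

\paragraph{Step 2}
By Lemma \ref{l:inv}, $X_0(t)\ge X_0(s)+\frac34c^*(t-s)$ when $t-s$ is large.
So the supremum defining $Y(t)$ is approached with $t-s$ bounded.
Consequently $u$ takes the value $\delta$ within a bounded distance of each
point $(Y(t),t)$. Given $x\le Y(t)-L$, choose $s\le t$ with $|Y(s)-x|\le C$.
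Then $t-s\ge L/C-C$, and Lemma \ref{l:inv} shows that $u(x,t)$ is close to
$1$ if $L$ is large. This proves (ii).

\paragraph{Step 3}
If $Y\equiv-\infty$, then $k\le0$, and the first alternative follows from
(i). Otherwise, consider the limits $w$ and $\varphi_\infty$ of $u$ and
$\varphi$ translated to points $(Y(t_n),t_n)$, with $t_n\to-\infty$. They
inherit (i), without its second term, and (ii). If $k\le0$, then
$\varphi_\infty=0$, and $w$ is a critical front by Lemma \ref{l:crit}.

If $k>0$, the gap $\Gamma(t)=Y(t)-t/k$ is bounded below. If it is bounded,
then $\varphi_\infty$ is a translate of $\varphi$, and (i) shows that $w$ is
supercritical with background $\varphi_\infty$. By Theorem \ref{unique},
$w=\varphi_\infty$. With (i) and (ii), this gives the first alternative.

Along sequences with $\Gamma(t_n)\to\infty$ we again have $\varphi_\infty=0$,
so $w$ is a critical front. By (i) and (ii), its position is within a fixed
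distance of the limiting interface. Since $c^*<1/k$, compactness gives $T_1$
such that $\Gamma(t-T_1)\ge\Gamma(t)+1$ whenever $\Gamma(t)$ and $|t|$ are
large. So if $\Gamma$ is unbounded, then $\Gamma\to\infty$.

In the remaining cases, then, every limit is a critical front. This gives the
second alternative, with $X(t)$ the point near $Y(t)$ at which $u=1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{line}]
Let $w\in\EE(\varphi)$ have a finite interface. By Lemma \ref{l:ends}, it
satisfies (a) and (b) of Lemma \ref{l:FM} with $D=\partial_t$. It also
satisfies (c). For large $\rho$ this follows from $\varphi_t\ge0$, (i) and
$\lambda<\lambda_1$. For very negative $\rho$ it follows from (ii) and
interpolation, and for bounded $\rho$ from (b).

\paragraph{Step 1: uniqueness}
Let $u,w\in\EE(\varphi)$, and suppose that $u-w\to0$ uniformly as
$t\to-\infty$. If $w$ has no finite interface, then neither does $u$, and
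$u=w=\varphi$ by (i). Otherwise the interfaces of $u$ and $w$ differ by
bounded amounts, and (i) gives $|u-w|(\cdot,s)\le\ep_s\omega$ with
$\ep_s\to0$ as $s\to-\infty$. Apply Lemma \ref{l:FM} with
$\ep(t)=\ep_se^{-\mu(t-s)}$ and $h(s)=0$, and let $s\to-\infty$. We get
$u=w$. In particular, $\varphi$ is the only member of $\EE(\varphi)$ that is
critical on neither side.

\paragraph{Step 2: phases}
Let $u,w\in\EE(\varphi)$ both be critical on the left, with positions $X_u$
and $X_w$. We show that $X_u-X_w$ has a finite limit as $t\to-\infty$.

Take $D=-\partial_x-k\partial_t$, so that $w^h(x,t)=w(x-h,t-kh)$ and
$\varphi^h=\varphi$. Take $\omega=\chi(x-Y_-)$, with $Y_-$ the interface of
$w$, and $Q=\{x\le c_0|t|/2\}$. Our choice of $\lambda$ gives, for large
$|t|$,
\begin{equation}\label{small}
\omega\ge e^{-3\lambda c^*|t|}\quad\text{and}\quad
e^{-\lambda_1(Y_+-x)}\le e^{-6\lambda c^*|t|}\qquad\text{in }Q.
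\end{equation}
The second bound also holds for $e^{-\lambda_1(x-Y_-)}$ when
$|x|\le c_0|t|/2$. Since $D\varphi=0$ and
$D\,U(x-c^*t)=-(1-c^*k)U'>0$, the conditions (a)--(c) hold in $Q$, with
$Y_+$ replaced by $+\infty$. Fix $\mu\le\lambda c^*$.

The front of $w^h$ at time $s$ is at $X_w(s-kh)+h$. As $t\to-\infty$ we have
$X_w(t+\tau)-X_w(t)=c^*\tau+o(1+|\tau|)$, uniformly for $|\tau|\le|t|/2$. So
there is $h_s=o(|s|)$, determined up to $o(1)$, for which this front is at
$X_u(s)$. By Lemma \ref{l:ends} and \eqref{small},
\[
|u-w^{h_s}|\le\ep_s\,\omega^{h_s}\qquad\text{for }x\le0,\ t=s,
\]
with $\ep_s\to0$ as $s\to-\infty$.

Let $\ep_1>0$ be small. Let $t_1\ge s$, with $|t_1|$ large and
$|h_s|+1\le\ep_1|t_1|$. On $\{x\le0,\ s\le t\le t_1\}$ use the barriers of
Lemma \ref{l:FM} with
\[
h_0=h_s,\qquad\ep(t)=\ep_se^{-\mu(t-s)}+e^{\mu t},\qquad
h(t)=K\int_s^t\ep\le\frac K\mu(\ep_s+e^{\mu t}).
\]
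By (i) and \eqref{small}, the term $e^{\mu t}$ ensures that they enclose $u$
on the boundary $x=0$. Hence they enclose $u$ at time $t_1$. It follows that
\begin{equation}\label{cauchy}
h_{t_1}-h_s\to0\quad\text{as }t_1\to-\infty,
\quad\text{uniformly over such }s .
\end{equation}
If $h_s$ were unbounded as $s\to-\infty$, we could take
$t_1=-(|h_s|+1)/\ep_1\ge s$ along a sequence. Then \eqref{cauchy} would give
$|h_{t_1}|\ge\ep_1|t_1|-2$, contradicting $h_t=o(|t|)$. So $h_s$ is bounded,
and by \eqref{cauchy} it has a limit $h_\infty$. Thus
$X_u-X_w\to(1-c^*k)h_\infty$.

\paragraph{Step 3: one critical front}
Fix $b\in(\varphi(0,0),1)$. Let $u_n$ be the solution that equals
$\max\{\varphi,\mathbf 1_{\{x<y_n\}}\}$ at time $-n$, where $y_n$ is chosen
by continuity so that $u_n(0,0)=b$. By (S), $y_n\le-\frac34c^*n$ for large
$n$. Fix $c^*<c_1<1/|k|$, and decrease $\delta$ so that $2\delta\le\ep_0$,
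with $\ep_0$ as in Lemma \ref{l:bar}.

There is $T$ such that $u_n(c_0t,t)\le\delta$ for $-n\le t\le-T$ and all
large $n$. For $t\ge-n+T_0$ this follows from Lemma \ref{l:inv} with
$1-\ep>b$. For earlier times it follows from the bound on $y_n$ and the heat
kernel estimate for $u_n-\varphi$. Increase $T$ so that $\varphi\le\delta$ on
$\{c_0t\le x\le c_1|t|,\ t\le-T\}$. By Lemma \ref{l:bar} and comparison,
\[
\varphi\le u_n\le\varphi+\delta e^{-c_0(x-c_0t)/2}+\Psi(c_1|t|-x)
\]
on this set, for $t\ge-n$. A subsequence of $u_n$ therefore converges to some
$w_-\in\EE(\varphi)$ that is not critical on the right. Since
$w_-(0,0)=b$, we have $w_-\ne\varphi$. By Step 1, $w_-$ is critical on the
left. Let $X_-$ be its position. Reflection gives $w_+$ and $X_+$ in the same
way.

\paragraph{Step 4: conclusion}
Let $u\in\EE(\varphi)$. If $u$ is critical on the left, put
$h_-=\lim(X_u-X_-)$, which exists by Step 2. Otherwise put $h_-=-\infty$.
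Define $h_+$ symmetrically. Then Lemma \ref{l:ends} gives \eqref{asym}. By
Step 1, the pair $(h_-,h_+)$ determines $u$.

Conversely, let $(h_-,h_+)\ne(-\infty,-\infty)$ be given. If $h_-$ is finite,
let $w_1$ be the translate $w_-^h$ with $(1-c^*k)h=h_-$. Otherwise let
$w_1=\varphi$. Define $w_2$ in the same way on the right. Put
$W=\zeta w_1+(1-\zeta)w_2$, where $\zeta(x)$ is a smooth cutoff equal to $1$
for $x\le-1$ and to $0$ for $x\ge1$.

With the left interface of $w_1$ and the right interface of $w_2$, the
function $W$ satisfies (a)--(c) for $D=\partial_t$. Its residual is supported
in $|x|\le1$, and by (i) and \eqref{small} it is $O(e^{3\mu t}\omega)$. So
Lemma \ref{l:FM} applies with $\ep=e^{\mu t}$, $h=Ke^{\mu t}/\mu$ and
$h_0=0$. This gives a subsolution and a supersolution that differ from $W$ by
$O(e^{\mu t})$. By (c), they enclose $W$ for large $|t|$. The solutions that
equal $W$ at time $-n$ stay between them, and a subsequence converges to an
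entire solution $u=W+O(e^{\mu t})$. It has background $\varphi$ and satisfies
\eqref{asym} with the given phases.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} M. Alfaro, Slowing Allee effect versus accelerating heavy tails
in monostable reaction diffusion equations, \emph{Nonlinearity} 30 (2017).

\bibitem{AW} D. G. Aronson and H. F. Weinberger, Multidimensional nonlinear
diffusion arising in population genetics, \emph{Adv. Math.} 30 (1978),
33--76.

\bibitem{BN} H. Berestycki and L. Nirenberg, Travelling fronts in cylinders,
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 9 (1992), 497--572.

\bibitem{BCZ} E. Bouin, J. Coville and X. Zhang, Precise rates of propagation
in reaction-diffusion equations with logarithmic Allee effect,
\emph{Nonlinear Anal.} (2024).

\bibitem{FM} P. C. Fife and J. B. McLeod, The approach of solutions of
nonlinear diffusion equations to travelling front solutions, \emph{Arch.
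Rational Mech. Anal.} 65 (1977), 335--361.

\bibitem{FY} M. Fila and E. Yanagida, Homoclinic and heteroclinic orbits for
a semilinear parabolic equation, \emph{Tohoku Math. J.} 63 (2011), 561--579.

\bibitem{FrM} A. Friedman and B. McLeod, Blow-up of positive solutions of
semilinear heat equations, \emph{Indiana Univ. Math. J.} 34 (1985), 425--447.

\bibitem{GMN} P. V. Gordon, C. B. Muratov and M. Novaga, Multiplicity of
supercritical fronts for reaction-diffusion equations in cylinders,
arXiv:1109.2194.

\bibitem{GWZ} H. Guo, K. Wang and M. Zhou, The Hamel--Nadirashvili conjecture
for the Fisher--KPP equation, arXiv:2610.27896.

\bibitem{HN} F. Hamel and N. Nadirashvili, Travelling fronts and entire
solutions of the Fisher-KPP equation in $\R^N$, \emph{Arch. Rational Mech.
Anal.} 157 (2001), 91--163.

\bibitem{HR} F. Hamel and L. Rossi, Transition fronts for the Fisher-KPP
equation, \emph{Trans. Amer. Math. Soc.} 368 (2016); arXiv:1404.2821.

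\bibitem{Ha} R. S. Hamilton, A matrix Harnack estimate for the heat equation,
\emph{Comm. Anal. Geom.} 1 (1993), 113--126.

\bibitem{LY} P. Li and S.-T. Yau, On the parabolic kernel of the
Schr\"odinger operator, \emph{Acta Math.} 156 (1986), 153--201.

\bibitem{MZ} F. Merle and H. Zaag, Optimal estimates for blowup rate and
behavior for nonlinear heat equations, \emph{Comm. Pure Appl. Math.} 51
(1998), 139--196.

\bibitem{Mo} L. Modica, A gradient bound and a Liouville theorem for
nonlinear Poisson equations, \emph{Comm. Pure Appl. Math.} 38 (1985),
679--684.

\bibitem{MN} C. B. Muratov and M. Novaga, Global exponential convergence to
variational traveling waves in cylinders, \emph{SIAM J. Math. Anal.} 44
(2012); arXiv:1105.1190.

\bibitem{PQS} P. Pol\'a\v cik, P. Quittner and P. Souplet, Singularity and
decay estimates in superlinear problems via Liouville-type theorems. Part II:
Parabolic equations, \emph{Indiana Univ. Math. J.} 56 (2007), 879--908.

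\bibitem{Q} P. Quittner, Optimal Liouville theorems for superlinear parabolic
problems, \emph{Duke Math. J.} 170 (2021), 1113--1136.

\bibitem{Ro} F. Rothe, Convergence to pushed fronts, \emph{Rocky Mountain J.
Math.} 11 (1981), 617--633.

\bibitem{WB} Z.-C. Wang and Z.-H. Bu, Nonplanar traveling fronts in
reaction-diffusion equations with combustion and degenerate Fisher-KPP
nonlinearities, \emph{J. Differential Equations} 260 (2016), 6405--6450.

\end{thebibliography}

\end{document}
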